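\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\G}{\Gamma}
\newcommand{\cG}{\overline{\Gamma}}
\newcommand{\Ga}{\operatorname{Ga}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bra}[2]{\langle #1,#2\rangle}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1.}\ \slshape}{\par\medskip}
\newenvironment{pf}[1]{\par\medskip\noindent{\bf #1.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title[Rationality of the dual G\aa rding function]{Hyperbolicity and Rationality of the Dual G\aa rding Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harvey and Lawson attach to each G\aa rding polynomial $\g$ a dual function $\g^*$, which has the concavity, monotonicity and boundary behavior of $\g$ and enters a sharp inequality of GM/AM type. We determine when $\g^*$ is also hyperbolic. This happens exactly when $\g^*$ is rational, in which case it is a quotient of two G\aa rding polynomials. A necessary and sufficient condition is that the edge of every real localization of $\g$ meet the closed G\aa rding cone away from the origin.

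As applications we find all $\g$ with polynomial dual, and all orthogonally invariant operators with rational dual. We also characterize the Gaussian linear concentration models of maximum likelihood degree one, and prove a conjecture of Cox, Misra and Semnani.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $V$ be a Euclidean space of dimension $n\ge2$, identified with its dual. A real homogeneous polynomial $\g$ of degree $N\ge 1$ on $V$ is a {\bf G\aa rding polynomial} if, for some $e$ with $\g(e)>0$, every polynomial $t\mapsto\g(te+v)$, $v\in V$, has only real roots. The component $\G$ of $\{\g\neq0\}$ containing $e$ is the {\bf G\aa rding cone}. It is convex, and any of its points can serve as $e$ [G\aa r]. The condition on the roots, called {\bf hyperbolicity}, says precisely that $\g$ has no zeros on the tube
$$
T\ \equiv\ \G+iV .
$$
The {\bf edge} $\cG\cap(-\cG)$ is the space of translations which preserve $\g$. One can always divide by it, so we assume that the edge of $\g$ is zero unless we say otherwise.

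Let $\G^*\equiv\{y:\bra yb>0\ \ \forall\,b\in\cG-\{0\}\}$ be the open polar. The gradient map $F\equiv D\log\g$ is a diffeomorphism of $\G$ onto $\G^*$, and Harvey and Lawson [HL] define the {\bf dual G\aa rding function} by $\g^*(F(x))=1/\g(x)$. Their duality theorem [HL, Thm.\ 10.1] says that $\g^*$ is real analytic, homogeneous of degree $N$, strictly log-concave, monotone, and zero on $\partial\G^*$. They use it to prove the sharp inequality [HL, Thm.\ 12.1]
\begin{equation}\label{gmam}
\g(x)^{1/N}\,\g^*(y)^{1/N}\ \le\ \tfrac1N\bra xy\qquad\forall\,x\in\G,\ y\in\G^* .
\end{equation}
They also ask whether $\g^*$ is a polynomial, and show that for $x_1x_2(x_1+x_2)$ it is not even rational.

Hyperbolicity is absent from this list of properties. Our main theorem completes the duality theorem by deciding, for every $\g$, whether $\g^*$ is hyperbolic and whether it is rational. The two questions turn out to have the same answer.

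\bigskip
\centerline{\bf The Rationality Theorem}
\medskip

For $x\in V$, the {\bf localization} $\g_x$ is the first term of the Taylor expansion of $\g$ at $x$ which is not identically zero:
$$
\g(x+tv)\ =\ t^m\g_x(v)+O(t^{m+1}).
$$
If $\g(x)=0$, then $\pm\g_x$ is a G\aa rding polynomial with cone $\G_x\supset\G$. We denote its edge by $E_x$. Put $T^*\equiv\G^*+iV$. Since the letter $\G$ is taken, Euler's gamma function is written $\Ga$.

\begin{stmt}{THEOREM 1.1. (The Rationality Theorem)}
For a G\aa rding polynomial $\g$ with zero edge, the following are equivalent.

\smallskip
(1) {\bf (Hyperbolicity).} $\g^*$ extends to a holomorphic function without zeros on $T^*$.

\smallskip
(2) {\bf (Rationality).} $\g^*$ is a rational function.

\smallskip
(3) {\bf (G\aa rding Quotient).} $\g^*=P/Q$, where $P$ is a G\aa rding polynomial whose cone is exactly $\G^*$, and $Q$ is a constant or a G\aa rding polynomial whose cone contains $\G^*$.

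\smallskip
(4) {\bf (Univalence).} $F$ is one-to-one on $T$.

\smallskip
(5) {\bf (One Real Critical Point).} For each $y\in\G^*$, the function $\bra xy-\log|\g(x)|$ has only one critical point in $V-\{\g=0\}$.

\smallskip
(6) {\bf (The Local Edge Condition).} $E_x\cap\cG\ne\{0\}$ for every nonzero $x\in V$ with $\g(x)=0$.

\smallskip
(7) {\bf (Gamma Integral).} There are constants $\alpha_1,\dots,\alpha_N\in\C$ such that for each $y\in\G^*$
$$
\int_\G\g(x)^se^{-\bra xy}\,dx\ =\ \prod_{j=1}^N\Ga(s+\alpha_j)\cdot\frac{p(s,y)}{\g^*(y)^{s}}
$$
as meromorphic functions on $\re s>0$, where $p(s,y)$ is a polynomial in $s$ of degree bounded independently of $y$.
\end{stmt}

Thus (6) describes all the cases in which \eqref{gmam} is a rational inequality, and in each of them it is an inequality among G\aa rding polynomials:
$$
N^N\g(x)\,P(y)\ \le\ \bra xy^NQ(y).
$$
For $x_1x_2(x_1+x_2)$, condition (6) fails at $x=(1,-1)$, where $E_x=\R x$. Denominators do occur: the operator $\g(A)=a_{11}\det A$ on symmetric $2\times2$ matrices has dual $\g^*(B)=(\det B)^2/(4b_{22})$.

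Since $F^{-1}=D\log\g^*$ and $\g^*=1/(\g\circ F^{-1})$, condition (2) says that $F$ is birational, that is, that $\g$ is {\bf homaloidal}. This is a statement about all complex solutions of $F(x)=y$, while (5) and (6) involve only real points.

\bigskip
\centerline{\bf Applications}
\medskip

$\bullet$ {\bf Polynomial duals (Theorem 7.1).} $\g^*$ is a polynomial if and only if $\g$ is a product of powers of Euclidean Jordan determinants in independent variables. Wei [We, Thm.\ 1.5] recently proved this for irreducible $\g$, and more generally when every irreducible factor of $\g$ vanishes on an open piece of $\partial\G$. We remove that hypothesis.

\smallskip
$\bullet$ {\bf Invariant operators (Theorem 8.1).} We list the ${\rm O}(d)$-invariant operators with rational dual. For example, the Hessian operator $\sigma_k$ has a rational dual only for $k=1,2,d$.

\smallskip
$\bullet$ {\bf Maximum likelihood degree one (Theorem 9.1).} Let $L$ be a linear space of symmetric matrices containing a positive definite one. The Gaussian model with concentration matrices in $L$ has a rational maximum likelihood estimator if and only if the range of every nonzero $X\in L$ contains the range of some nonzero $Y\ge0$ in $L$. The determination of the models of degree one is posed as an open problem in [CMS]; see also [AGKMS]. For graphical models the answer, chordality, was known [SU], [ADMV].

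\smallskip
$\bullet$ {\bf Spanning trees (Corollary 9.2).} The spanning tree polynomial of a graph is homaloidal only if the graph is chordal, as conjectured in [CMS].

\bigskip
\noindent{\bf Concerning earlier work.} The gradient diffeomorphism appears in G\"uler [G\"ul], and its algebraic degree is studied in [MSUZ]. The function $\g^*$ is the multiplicative Legendre transform of Etingof, Kazhdan and Polishchuk [EKP], who related its rationality to elementary Fourier transforms. Dual functions and a form of \eqref{gmam} also appear in Pham [Ph]. Formulas of type (7) are classical for symmetric and homogeneous cones [FK], [Gi], where they come from a group action, and Ishi [Is] obtained them for a wider class of cones with a Cholesky decomposition. Hyperbolic polynomials for the duals of chordal matrix cones are computed in [GIL]. We do not know of an earlier criterion for rationality of this kind which covers all G\aa rding polynomials.

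The main implication in Theorem 1.1 is (6) $\Rightarrow$ (2), and it passes through (7) and (1). Condition (6) makes a relative homology group of the closed tube cyclic. Consequently the Riesz kernel of $\g$ is proportional to the integral in (7) with the opposite exponent (\S4). Localizations, Riesz kernels and the use of homology to compare such integrals come from the theory of lacunas of Petrovsky and Atiyah, Bott and G\aa rding [ABG]. In their language, (6) says that the wave front surface does not enter the open propagation cone $\G^*$. A growth argument, modeled on Wielandt's characterization of the gamma function and using \eqref{gmam}, then gives (7) and (1) (\S5). Finally, Schwarz reflection gives (2) (\S6).

\section{G\aa rding Polynomials on the Tube}

We use the following standard facts; see [HL, \S\S2, 5, 7, 10].

\smallskip
(A) For $a\in\G$ and $v\in V$ one has $\g(a+tv)=\g(a)\prod_{j=1}^N(1+t\lambda_j^a(v))$ with real eigenvalues $\lambda^a_j(v)$. They are all positive exactly when $v\in\G$, and all zero exactly when $v$ is in the edge $E$. With $H_a\equiv-F'(a)$,
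$$
\bra{F(a)}v=\sum_j\lambda_j^a(v),\qquad\bra{H_av}v=|\lambda^a(v)|^2 .
$$
In particular $\bra{F(a)}b>0$ for $b\in\cG-E$. All this holds whether or not $E=\{0\}$.

\smallskip
(B) $F:\G\to\G^*$ is a real analytic diffeomorphism, with inverse $F^*\equiv Df^*$ where $f^*\equiv\log\g^*$. Both maps are homogeneous of degree $-1$, and $\bra x{F(x)}=N$. The function $\g^*$ tends to zero at $\partial\G^*$.

\smallskip
We regard $F$ as a holomorphic map on $V_\C-\{\g=0\}$. Complex powers of $\g$ on $T$ are defined by the branch
\begin{equation}\label{log}
\log\g(a+iv)\ =\ \log\g(a)+\sum_j\log\bigl(1+i\lambda_j^a(v)\bigr),
\end{equation}
which satisfies
\begin{equation}\label{bounds}
|\im\log\g|\le N\pi/2,\qquad|\g(a+iv)|\ \ge\ \g(a)\bigl(1+|\lambda^a(v)|^2\bigr)^{1/2}.
\end{equation}
Conversely, let $C$ be an open convex cone. A nonconstant real homogeneous polynomial with no zeros on $C+iV$ is, up to sign, a G\aa rding polynomial whose cone contains $C$. Indeed, for $e\in C$ and $t\notin\R$, one of the points $\pm i(te+v)$ lies in $C+iV$.

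\begin{stmt}{Lemma 2.1}
$F(T)\subset T^*$, and $H_a\cG\subset\overline{\G^*}$ for each $a\in\G$.
\end{stmt}

\begin{pf}{Proof}
Let $w\in T$ and $b\in\G$. The roots $t_j$ of $\g(w+tb)$ have negative real part, so $\bra{F(w)}b=-\sum1/t_j$ has positive real part. For $b\in\cG-\{0\}$, the harmonic function $\re\bra Fb$ is therefore nonnegative on $T$. It is positive on $\G$, hence on all of $T$. This proves the first assertion.

For $b\in\G$ and $t>0$ we have $F(a+itb)=-iF(tb-ia)$, whose imaginary part lies in $-\G^*$. Divide by $t$ and let $t\to0$.
\end{pf}

\begin{stmt}{Corollary 2.2}
If (1) holds, then $F^*$ extends holomorphically to $T^*$, the function $\g\circ F^*$ has no zeros there, and
$$
F\circ F^*={\rm Id}\ \text{ on }T^*,\qquad F^*\circ F={\rm Id}\ \text{ on }T.
$$
In particular, (1) $\Rightarrow$ (4).
\end{stmt}

\begin{pf}{Proof}
Extend $F^*$ as $D\g^*/\g^*$. The two displayed identities and $(\g\circ F^*)\,\g^*=1$ hold on the real cones, and persist by analytic continuation. The composition $F^*\circ F$ is defined on $T$ by Lemma 2.1.
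\end{pf}

\section{Localizations and the Local Edge Condition}

For $t>0$ the polynomial $v\mapsto t^{-m}\g(x+tv)$ has no zeros on $V+i\G=iT$. By Hurwitz's theorem neither does its limit $\g_x$. This proves the assertion about $\g_x$ made in \S1, which goes back to [ABG]. In particular, $\g_x\ne0$ on $\G$. By homogeneity,
\begin{equation}\label{infty}
\g(v+\tau x)\ =\ \tau^{N-m}\g_x(v)+\text{lower powers of }\tau .
\end{equation}

\begin{stmt}{Proposition 3.1}
In Theorem 1.1, (2) $\Rightarrow$ (5) $\Rightarrow$ (6), and (4) $\Rightarrow$ (6).
\end{stmt}

\begin{pf}{Proof}
If $\g^*$ is rational, then so is $F^*$, and $F^*\circ F={\rm Id}$ as rational maps. Suppose $x$ is real and $F(x)\in\G^*$. Then $F^*\circ F$ is continuous on a real neighborhood of $x$, and is the identity on a dense subset of it. So $x=F^*(F(x))$, which is (5).

Now suppose (6) fails at $x$, and fix $e\in\G$. By (A) applied to $\pm\g_x$, the vector $y\equiv D_e\log|\g_x|$ is positive on $\overline{\G_x}-E_x$. This set contains $\cG-\{0\}$, so $y\in\G^*$. By \eqref{infty},
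$$
F(e+\tau x)\to y\qquad\text{as }|\tau|\to\infty,\ \tau\in\C.
$$
If (5) held, we would have $e+tx\in\G$ for all real $t$ with $|t|$ large. Then $\pm x\in\cG$, which is impossible.

Next, $F$ maps a bounded neighborhood $U\subset T$ of $F^*(y)$ onto a complex neighborhood of $y$. For large real $t$, the point $e+itx$ lies in $T-U$ and its image lies in $F(U)$. So (4) fails as well.
\end{pf}

For the converse we need to know the zeros of $\g$ on the boundary of the tube.

\begin{stmt}{Lemma 3.2}
For $x\in V$ and $z\in\cG$ the following are equivalent.

(a) $\g(z+ix)=0$.

(b) $\g$ vanishes on the complex span of $x$ and $z$.

(c) $\g_x(z)=0$.
\end{stmt}

\begin{pf}{Proof}
Condition (b) says that $\varphi(t)\equiv\g(x+tz)$ is identically zero, and it clearly implies (a) and (c). Fix $e\in\G$. Since $\varphi$ is the limit of the real-rooted polynomials $\g(x+t(z+\epsilon e))$, it is real-rooted or zero. Condition (a) says that $\varphi(-i)=0$. So (a) $\Rightarrow$ (b).

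Suppose $\varphi\not\equiv0$, and write
$$
\g(x+tz+\tau e)=\g(e)\prod_{j=1}^N(\tau+\mu_j(t)).
$$
On a small upper half disk about $t=0$ the $\mu_j$ are Puiseux series, and none is identically zero. Exactly $m$ of them vanish at $t=0$, because $\g_x(e)\ne0$. The left side is nonzero when $\im t>0$ and $\im\tau>0$, so $\im\mu_j(t)\ge0$. A series with leading term $ct^\theta$, $\theta>0$, can map the half disk into a closed half plane only if $\theta\le1$. Hence $\varphi=\g(e)\prod\mu_j$ vanishes to order at most $m$ at $0$, that is, $\g_x(z)\ne0$. So (c) $\Rightarrow$ (b).
\end{pf}

\section{A Reflection Formula}

Consider the compact semialgebraic sets
$$
B\equiv\{w\in\overline T:|w|=1\},\qquad Z\equiv B\cap\{\g=0\},\qquad K\equiv B\cap V .
$$
Here $K$ is the spherical base of $\cG$. It is a closed $(n-1)$-disk with boundary $\partial K=K\cap Z$. The next proposition is the only step in the proof of (6) $\Rightarrow$ (2) which uses (6) directly.

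\begin{stmt}{Proposition 4.1}
If (6) holds, then $H_{n-1}(B,Z;\mathbb Z)$ is infinite cyclic, generated by $[K]$.
\end{stmt}

\begin{pf}{Proof}
The set $B$ is contractible, along normalized segments to a unit vector $e\in\G$, because $-e\notin\overline T$. By the exact sequences of the pairs $(K,\partial K)$ and $(B,Z)$, it suffices to show that $\partial K\subset Z$ induces an isomorphism on homology. Set
$$
\widetilde Z\equiv\{(z,x)\in K\times V:\ |x|\le1,\ \g(z+ix)=0\},\qquad\rho(z,x)\equiv\sqrt{1-|x|^2}\,z+ix .
$$
The equivalence of (a) and (b) in Lemma 3.2 has three consequences. The map $\rho$ takes $\widetilde Z$ into $Z$. Each point of $Z$ with nonzero real part has exactly one preimage. The homotopy $(z,tx)$, $0\le t\le1$, retracts $\widetilde Z$ onto $\partial K\times\{0\}$, where $\rho$ is the inclusion of $\partial K$. So it is enough to prove that $\rho$ is a homology equivalence.

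The remaining points of $Z$ have the form $ix$ with $|x|=1$ and $\g(x)=0$. By Lemma 3.2(c), the fiber over such a point is
$$
K_x\ \equiv\ \{z\in K:\g_x(z)=0\}.
$$
By (6) there is a point $z_0\in E_x\cap K$. For $z\in K$ and $0\le t\le 1$,
$$
\g_x\bigl((1-t)z+tz_0\bigr)=(1-t)^m\g_x(z),\qquad m\ge1,
$$
and $(1-t)z+tz_0\neq0$ since $\cG$ contains no line. Hence $z_0\in K_x$, and $K_x$ contracts to $z_0$ along normalized segments.

Thus $\rho$ is a continuous surjection of compact metric spaces with contractible fibers. By the Vietoris--Begle theorem [Sp, Thm.\ 6.9.15] it induces an isomorphism on \v Cech cohomology. Both spaces are semialgebraic, hence finite polyhedra, so $\rho$ is a homology equivalence.
\end{pf}

We now compare the two integrals
\begin{align}
I_s(y)&\equiv\int_\G\g(x)^se^{-\bra xy}\,dx,\label{I}\\
R_s(y)&\equiv(2\pi)^{-n}\int_V\g(a+ix)^{-s}e^{\bra{a+ix}y}\,dx\qquad(a\in\G).\label{R}
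\end{align}
The first is holomorphic for $\re s>0$ and $y\in T^*$. The second is the {\bf Riesz kernel}. By \eqref{bounds} it converges absolutely, to a continuous function of $y$, when $\re s\ge n+1$.

For other $s$ we define $R_s$ as a distribution on $\G^*$. Given $\psi\in C_c^\infty(\G^*)$, put
$$
\Psi(w)\equiv\int e^{-\bra wy}\psi(y)\,dy .
$$
Each $w^\beta\Psi(w)$ is the transform of $\partial^\beta\psi$. So the entire function $\Psi$ decreases faster than any power of $|w|$ on $\overline T$, and also on any set where $\re w$ is bounded. Define
\begin{equation}\label{Rdist}
\bra{R_s}\psi\ \equiv\ (2\pi)^{-n}\int_V\g(a-ix)^{-s}\,\Psi(ix-a)\,dx .
\end{equation}
This is entire in $s$ by \eqref{bounds}, and independent of $a$ by Cauchy's theorem. It agrees with \eqref{R} when $\re s\ge n+1$.

\begin{stmt}{THEOREM 4.2. (The Reflection Formula)}
If (6) holds, there are complex constants $c\ne0$ and $\alpha_1,\dots,\alpha_N$ such that, for $\re s>0$,
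$$
R_{-s}\ =\ c\prod_{j=1}^N\sin\pi(s+\alpha_j)\cdot I_s\qquad\text{on }\G^*.
$$
\end{stmt}

\begin{pf}{Proof}
Fix $e\in\G$ and an orientation of $V$. Let $\Omega_k\subset V$ be the open cone of vectors with $k$ negative and $N-k$ positive $e$-eigenvalues. Its boundary lies in $\{\g=0\}$. So $B\cap i\overline{\Omega_k}$ is a relative cycle of $(B,Z)$, and by Proposition 4.1 its class is $n_k[K]$ for an integer $n_k$. We have $\Omega_0=\G$ and $\Omega_N=-\G$. The maps $z\mapsto e^{i\theta}z$, $|\theta|\le\pi/2$, send $(K,\partial K)$ into $(B,Z)$, and therefore
\begin{equation}\label{ends}
|n_0|=|n_N|=1 .
\end{equation}

Triangulate $B$ compatibly with these semialgebraic subsets, using $C^1$ simplices [OS]. Then, as chains,
$$
(B\cap i\overline{\Omega_k})-n_kK=\partial C+C',\qquad\text{with $C'$ supported in }Z .
$$
For $\epsilon>0$, the $n$-form
$$
\omega_\epsilon\equiv\g(\epsilon e+w)^s\,\Psi(w)\,dw_1\wedge\dots\wedge dw_n
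$$
is holomorphic, hence closed, near $\overline T$. Apply Stokes' theorem to the cone over $C$, truncated at a radius which tends to infinity. By the decay of $\Psi$ the outer boundary contributes nothing in the limit, and we get
$$
\int_{i\Omega_k}\omega_\epsilon-n_k\int_\G\omega_\epsilon\ =\ \int_{{\rm cone}(C')}\omega_\epsilon .
$$
Let $\epsilon\to0$ and use dominated convergence. The right side tends to zero, because $\g=0$ on ${\rm cone}(C')$, $\re s>0$, and $\im\log\g$ is bounded. By \eqref{log},
\begin{equation}\label{phase}
\g(\epsilon e\pm ix)^s\ \to\ e^{\pm i\pi s(N-2k)/2}|\g(x)|^s\qquad\text{for }x\in\Omega_k .
\end{equation}
Therefore
$$
\int_{\Omega_k}|\g(x)|^s\Psi(ix)\,dx\ =\ i^{-n}n_k\,e^{-i\pi s(N-2k)/2}\bra{I_s}\psi .
$$

Now take $a=\epsilon e$ in the definition \eqref{Rdist} of $R_{-s}$, let $\epsilon\to0$, and use \eqref{phase} with the lower sign. Summing over $k$ gives
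$$
\bra{R_{-s}}\psi\ =\ (2\pi i)^{-n}\,e^{-i\pi Ns}\Bigl(\sum_{k=0}^Nn_ke^{2\pi iks}\Bigr)\bra{I_s}\psi .
$$
By \eqref{ends}, the polynomial $\sum n_kq^k$ has $N$ nonzero roots. Writing them as $e^{-2\pi i\alpha_j}$ gives the formula.
\end{pf}

\section{The Gamma Integral}

\begin{pf}{Proof of (6) $\Rightarrow$ (7)}
The $\alpha_j$ in Theorem 4.2 may be shifted by integers, so we assume $\re\alpha_j\le-1$. Define
$$
u(s,y)\equiv\frac{I_s(y)}{\prod_j\Ga(s+\alpha_j)},\qquad p(s,y)\equiv u(s,y)\,\g^*(y)^s .
$$
We show that $p$ is entire in $s$ and of polynomial growth. Below, the constants $C$ may depend on $y\in\G^*$, but the exponent $M$ does not.

\smallskip
{\bf Step 1. Continuation.} By Bernstein's theorem [Be], for each $l\ge1$ there are a nonzero polynomial $b_l(s)$ and a differential operator $D_l$ in $x$, with coefficients polynomial in $(s,x)$, such that $D_l\g^{s+l}=b_l(s)\g^s$. For large $\re s$ we may integrate by parts, and obtain
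$$
b_l(s)I_s(y)=\int_\G\g(x)^{s+l}q_l(s,x,y)e^{-\bra xy}\,dx
$$
with $q_l$ a polynomial. Hence $I_s(y)$ continues meromorphically to all $s\in\C$, continuously in $y$. On each vertical strip it has finitely many poles and grows at most polynomially.

By Theorem 4.2 and the identity $\Ga(z)\Ga(1-z)=\pi/\sin\pi z$,
\begin{equation}\label{u}
u(s,\cdot)\ =\ c'\prod_j\Ga(1-s-\alpha_j)\cdot R_{-s}
\end{equation}
as meromorphic families of distributions on $\G^*$. The left side has no poles for $\re s>0$, and the right side has none for $\re s<2$. The polar coefficients of $u$ are thus continuous functions of $y$ which vanish as distributions. So $u(s,y)$ is entire in $s$ for each $y$. For $\re s\le-n-1$ both sides of \eqref{u} are continuous in $y$, and the equality holds pointwise.

\smallskip
{\bf Step 2. The right half plane.} Integrating along rays gives
$$
I_s(y)=\Ga(Ns+n)\int_{\G\cap\{\bra xy=1\}}\g^s\,d\nu
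$$
for a finite measure $\nu$. On this slice $\g\le N^{-N}/\g^*(y)$, by \eqref{gmam}. So for $\re s\ge0$, Gauss's multiplication formula gives
$$
|I_s(y)\g^*(y)^s|\ \le\ C\,|N^{-Ns}\Ga(Ns+n)|\ \le\ C\prod_{k=0}^{N-1}\Bigl|\Ga\Bigl(s+\frac{n+k}N\Bigr)\Bigr| .
$$
Since $\Ga(s+a)/\Ga(s+b)\sim s^{a-b}$ in this half plane,
\begin{equation}\label{right}
|p(s,y)|\le C(1+|s|)^M\qquad\text{for }\re s\ge0 .
\end{equation}

\smallskip
{\bf Step 3. The left half plane.} Let $s=\sigma+i\tau$ with $\sigma\ge n+1$. Put $x_0=F^*(y)$, so that $\bra{x_0}y=N$ and $\g(x_0)=1/\g^*(y)$. In \eqref{R} take $a=|s|x_0$ and substitute $x=|s|v$. Since $|\lambda^{x_0}(v)|^2$ is a positive definite quadratic form, \eqref{bounds} gives
$$
|R_s(y)|\ \le\ C\,|s|^{\,n-N\sigma}\,e^{N|s|}\,\g^*(y)^\sigma\,e^{N\pi|\tau|/2}.
$$
By Stirling's formula, $|\Ga(1+s-\alpha_j)|$ is at most a fixed power of $|s|$ times $C|s|^\sigma e^{-\sigma}$. Insert these bounds in \eqref{u} and use $|s|-\sigma\le|\tau|$. After increasing $M$ we have
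\begin{equation}\label{left}
|p(-s,y)|\le C|s|^Me^{3N|\tau|}\qquad\text{for }\re s\ge n+1 .
\end{equation}

\smallskip
{\bf Step 4. Conclusion.} On the remaining strip $-n-1\le\re s\le0$, Step 1 and Stirling's formula show that $p$ grows at most exponentially. So $p(\cdot,y)$ is entire of exponential type. By \eqref{right} and \eqref{left} it is $O(|s|^M)$ on both coordinate axes. The Phragm\'en--Lindel\"of theorem, applied in each quadrant, makes it $O(|s|^M)$ in the whole plane. It is therefore a polynomial of degree at most $M$.
\end{pf}

\begin{pf}{Proof of (7) $\Rightarrow$ (1)}
The function $u=I_s(y)/\prod\Ga(s+\alpha_j)$ is holomorphic on $\{\re s>0\}\times T^*$, and equals $e^{-sf^*(y)}p(s,y)$ for $y\in\G^*$. Write $p=a(y)s^\ell+\cdots$, where $\ell$ is the largest degree which occurs, and consider the holomorphic function
$$
W(s,y)\equiv\det\bigl(\partial_s^{\,j+k}u\bigr)_{0\le j,k\le\ell}.
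$$
For $y\in\G^*$ the entries are $e^{-sf^*}(\partial_s-f^*)^{j+k}p$. Unipotent row and column operations turn them into $e^{-sf^*}\partial_s^{\,j+k}p$, and these vanish below the antidiagonal. Hence
$$
W(s,y)=\pm\bigl(\ell!\,a(y)\bigr)^{\ell+1}e^{-(\ell+1)sf^*(y)}\qquad\text{for }y\in\G^* .
$$
The functions $W_k\equiv(-\ell-1)^{-k}\,\partial_s^kW(1,\cdot)$ are holomorphic on $T^*$. They satisfy $W_0\not\equiv0$ and $W_k=(f^*)^kW_0$ on $\G^*$. So $\phi\equiv W_1/W_0$ is a meromorphic extension of $f^*$ to $T^*$, and $W_0\phi^k=W_k$ is holomorphic for every $k$. If $\phi$ had a pole along some hypersurface, then $W_0$ would vanish there to infinite order. Thus $\phi$ is holomorphic, and $e^\phi$ is the required extension of $\g^*$.
\end{pf}

\section{From Hyperbolicity to Rationality}

In this section we assume (1). Fix $c\in\G^*$ and $b\in V$. For $\im t>0$ the point $-i(b+tc)$ lies in $T^*$, and we set
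$$
x(t)\ \equiv\ -iF^*\bigl(-i(b+tc)\bigr).
$$
By Corollary 2.2, $F(x(t))=b+tc$, and both $\g$ and $\det F'$ are nonzero at $x(t)$. These conditions define an algebraic curve in $V_\C\times\C$, so $x(t)$ is a branch of an algebraic function. The next lemma says that every nondegenerate real solution lies on this one branch.

\begin{stmt}{Lemma 6.1}
Suppose $\xi\in V$, $\g(\xi)\ne0$, $F'(\xi)$ is invertible, and $F(\xi)=b+t_1c$. Then $x(t)\to\xi$ as $t\to t_1$ in the upper half plane.
\end{stmt}

\begin{pf}{Proof}
Let $G$ be the local inverse of $F$ near $i\xi$, defined on a ball $U$ about $F(i\xi)=-i(b+t_1c)$. The points of $T$ close to $i\xi$ form a nonempty open set. By Lemma 2.1 its image under $F$ is an open subset of $U\cap T^*$, and by Corollary 2.2 we have $G=F^*$ on this image. Since $U\cap T^*$ is convex, $G=F^*$ on all of $U\cap T^*$. Hence $x(t)=-iG(-i(b+tc))\to\xi$.
\end{pf}

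\begin{stmt}{Proposition 6.2}
$x(t)$ is a rational function of $t$.
\end{stmt}

\begin{pf}{Proof}
By homogeneity,
\begin{equation}\label{large}
x(t)=t^{-1}F^*(c+b/t)
\end{equation}
on the positive imaginary axis, and hence for all large $|t|$ in the upper half plane. So $x$ extends holomorphically to a neighborhood of $\infty$, with real values for real $t$.

Suppose that $x$ extends meromorphically across an interval $(t_0,\infty)$ and is real there. On an upper half disk about $t_0$ write
$$
x(t)=X\bigl((t-t_0)^{1/k}\bigr),
$$
where $X$ is a meromorphic germ at $0$, the root is the principal one, and $k\ge1$ is minimal. Then $X$ has real coefficients. For all small $\tau\ne0$, both $\g$ and $\det F'$ are nonzero at $X(\tau)$, and
$$
F(X(\tau))=b+(t_0+\tau^k)c .
$$
Apply Lemma 6.1 to the real point $\xi=X(-r)$, for small $r>0$. It gives
$$
X(-r)=X(r)\ \text{ if $k$ is even},\qquad X(-r)=X(e^{i\pi/k}r)\ \text{ if $k$ is odd}.
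$$
Thus $X(\zeta\tau)=X(\tau)$, with $\zeta=-1$ or $\zeta=-e^{i\pi/k}$ respectively. In both cases $\zeta^k=1$, and $\zeta\ne1$ if $k>1$. The minimality of $k$ therefore forces $k=1$. So $x$ is meromorphic at $t_0$, and real on both sides of it.

It follows that $x$ extends meromorphically across the whole real axis, with real values. By Schwarz reflection it is meromorphic on the Riemann sphere.
\end{pf}

\begin{pf}{Proof of (1) $\Rightarrow$ (2)}
Expand $\g^*(c+\epsilon b)=\sum h_k(b)\epsilon^k$, where the $h_k$ are polynomials. By \eqref{large}, Proposition 6.2 and the identity $\g^*=1/(\g\circ F^*)$, this series is rational in $\epsilon$ for every $b\in V$.

Kronecker's criterion says that a power series over a field is rational if and only if its Hankel determinants $\det(h_{i+j})_{0\le i,j\le k}$ vanish for all large $k$. Here they are polynomials in $b$. Since $V$ is not a countable union of proper algebraic subsets, they vanish identically for all large $k$. So the series is rational over the field $\R(b)$. That is,
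$$
Q_1(b,\epsilon)\,\g^*(c+\epsilon b)=P_1(b,\epsilon)
$$
for polynomials $P_1$ and $Q_1\ne0$. Fixing $\epsilon\ne0$ with $Q_1(\cdot,\epsilon)\not\equiv0$ shows that $\g^*$ is rational near $c$, hence on $\G^*$.
\end{pf}

\begin{pf}{Proof of (1) $\Rightarrow$ (3)}
Write $\g^*=P/Q$ with $P$ and $Q$ real, homogeneous and coprime. Since $\g^*$ is holomorphic and zero-free on $T^*$, the polynomials $P$ and $Q$ have the same zeros there. Their common zero set has codimension at least two, so neither vanishes anywhere on $T^*$. After a common change of sign, each is a positive constant or a G\aa rding polynomial whose cone contains $\G^*$. Finally, $P=\g^*Q$ vanishes on $\partial\G^*$ by (B), so the cone of $P$ equals $\G^*$.
\end{pf}

We have now proved (1) $\Rightarrow$ (3) $\Rightarrow$ (2) $\Rightarrow$ (5) $\Rightarrow$ (6) $\Rightarrow$ (7) $\Rightarrow$ (1), and (1) $\Rightarrow$ (4) $\Rightarrow$ (6). This completes the proof of Theorem 1.1.

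\medskip\noindent{\bf Remark 6.3.} For Jordan determinants the $\alpha_j$ can be chosen so that $p(s,y)$ does not depend on $s$ [FK, Ch.\ VII]. We do not know whether this is possible whenever (7) holds.

\section{When the Dual is a Polynomial}

\begin{stmt}{THEOREM 7.1}
The dual $\g^*$ is a polynomial if and only if $V$ is a direct sum of simple Euclidean Jordan algebras $J_1,\dots,J_r$, with determinants $\Delta_1,\dots,\Delta_r$, in such a way that $\G$ is the symmetric cone of $V$ and
$$
\g(x)=c\prod_{i=1}^r\Delta_i(x_i)^{k_i}\qquad\text{with $c>0$ and integers $k_i\ge1$}.
$$
\end{stmt}

We use two known results on an open convex cone containing no line, ordered by its closure. A bijection of the cone which is homogeneous of degree one and preserves the order in both directions is linear (Noll and Sch\"affer [NS]). If there is a bijection which is homogeneous of degree $-1$ and reverses the order in both directions, then the cone is symmetric (Walsh [Wa]). On a symmetric cone, Jordan inversion is such a map.

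\begin{pf}{Proof}
For the displayed product, $F(x)=(k_ix_i^{-1})_i$ with respect to the trace form. So $\g^*(y)=c^{-1}\prod\Delta_i(y_i/k_i)^{k_i}$ is a polynomial.

Conversely, suppose $\g^*$ is a polynomial. By Theorem 1.1 it has no zeros on $T^*$, so it is a G\aa rding polynomial with cone $\G^*$. Hence Lemma 2.1 applies to both $\g$ and $\g^*$. The Jacobians of $F$ and $F^*$ are inverse to each other, and we conclude that
\begin{equation}\label{selfdual}
H_a\cG=\overline{\G^*}\qquad\forall\,a\in\G .
\end{equation}
Integration along segments shows that $F$ and $F^*$ both reverse order. Fix $e\in\G$. Walsh's theorem, applied to $H_e^{-1}\circ F$, shows that $\G$ is the symmetric cone of a Euclidean Jordan algebra $V=\bigoplus J_i$. By the theorem of Noll and Sch\"affer, $x\mapsto H_e^{-1}F(x^{-1})$ is linear. So $F(x)$ is a linear function of $x^{-1}$, and $(\prod\Delta_i)F$ is a polynomial map.

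The map $F=D\g/\g$ has a pole along each irreducible factor of $\g$. So each such factor is proportional to one of the irreducible polynomials $\Delta_i$. Every $\Delta_i$ occurs, since $\g$ vanishes on $\partial\G$.
\end{pf}

\noindent{\bf Note.} From \eqref{selfdual} one can also conclude by Wei's rigidity theorem [We, Thm.\ 1.3]. The new point is that a polynomial dual is automatically hyperbolic.

\section{Invariant Operators}

Let $S(d)$, $d\ge2$, be the space of real symmetric $d\times d$ matrices, and let $A_0$ denote the traceless part of $A\in S(d)$. Here we allow a nonzero edge, and form the dual on the quotient.

\begin{stmt}{THEOREM 8.1}
Let $\g$ be an ${\rm O}(d)$-invariant G\aa rding polynomial on $S(d)$ with $I\in\G$. Then $\g^*$ is rational if and only if $\g$ is a positive multiple of a power of one of
$$
\tr A,\qquad(\tr A)^2-c\,|A_0|^2\ \ (c>0),\qquad\det\bigl(cA_0+\tfrac1d(\tr A)I\bigr)\ \ (c\ne0).
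$$
In these cases $\g^*$ is a polynomial.
\end{stmt}

We start with three consequences of Theorem 1.1, valid for any $\g$ with zero edge and rational dual.

\smallskip
(i) Let $W$ be the fixed space of a group of isometries preserving $\g$, and suppose $W$ meets $\G$. Then $\g|_W$ has a rational dual. Indeed, by equivariance its gradient map is the restriction of $F$, so it inherits (4).

(ii) The square-free part of $\g$ has a rational dual. Indeed, the cones $\G_x$ do not depend on the multiplicities of the factors, so neither does (6).

(iii) If $\dim V=2$, then $\g$ has exactly two distinct linear factors. Indeed, $E_x=\R x$ at each zero $x\ne0$, so (6) puts $\pm x$ on $\partial\G$.

\smallskip
We also use Dolgachev's theorem [Do]: a reduced homaloidal plane curve is a smooth conic, a smooth conic together with a tangent line, or a triangle.

\begin{pf}{Proof of Theorem 8.1}
Modulo the edge, each listed polynomial is linearly equivalent to a Jordan determinant, so its powers have polynomial duals.

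Conversely, let $\g^*$ be rational, and normalize $\g(I)=1$. The edge is an invariant subspace not containing $I$. So it is either $\{\tr=0\}$, in which case $\g$ is a multiple of $(\tr A)^N$, or it is zero, as we now assume. If $d=2$, then $\g=0$ is a plane curve invariant under rotations, and (ii) makes it a smooth conic. This is the second case of the theorem. So let $d\ge3$.

Let $W=\{{\rm diag}(a,b,c,\dots,c)\}$, which is the fixed space of ${\rm O}(1)\times{\rm O}(1)\times{\rm O}(d-2)$. By (i) and (ii), the reduced curve $\g=0$ in $\mathbb P(W)$ is on Dolgachev's list. The three lines $b=c$, $a=c$ and $a=b$ through $I$ are also fixed spaces. By (i) and (iii), each meets the curve in only two points. This excludes a conic with a tangent line, for which just one line through $I$ has that property.

\smallskip
{\bf Case 1. The conic.} Put $p_k\equiv\sum_j(\lambda_j^I)^k$. This is an invariant polynomial of degree $k$, and $p_1$ is a multiple of the trace. On $W$, $\g$ is a power of a quadric, so the eigenvalues of a traceless $A\in W$ all have the same modulus. Hence $Np_4-p_2^2$ vanishes on the traceless part of $W$.

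We claim that it vanishes on all traceless matrices. If $d=3$ this is clear, since $W$ contains all diagonal matrices. If $d\ge4$, its restriction to the traceless matrices is a linear combination of $\tr A^4$ and $(\tr A^2)^2$. The ratio of these two functions is $\frac12$ at ${\rm diag}(1,-1,0,\dots,0)$, and is $(d^2-3d+3)/(d^2-d)\ne\frac12$ at ${\rm diag}(d-1,-1,\dots,-1)$. This proves the claim.

By the equality case of the Cauchy--Schwarz inequality, the eigenvalues of any $A_0$ have a common modulus. Their sum is zero, so $\g(tI+A_0)=(t^2-p_2(A_0)/N)^{N/2}$. Finally, $p_2(A_0)$ is a positive multiple of $|A_0|^2$.

\smallskip
{\bf Case 2. The triangle.} Each of the three lines passes through a vertex. Represent these vertices, in the order of the lines, by $v_1,v_2,v_3$ with $v_1+v_2+v_3=I$. Let $P_i$ be the $i$-th coordinate projection. By the symmetry $a\leftrightarrow b$,
$$
v_1=\alpha P_1+\beta I,\qquad v_2=\alpha P_2+\beta I,\qquad\g\Bigl(\sum t_iv_i\Bigr)=t_1^kt_2^kt_3^{k'} .
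$$
Put $r_i=\alpha P_i+\beta I$ for $i=1,\dots,d$. By invariance and (A),
$$
\g(I+tr_i)=(1+t)^k,\qquad\bra{H_Ir_i}{r_j}=k\delta_{ij},\qquad\bra{H_II}{r_i}=\bra{F(I)}{r_i}=k .
$$
So the $r_i$ form an $H_I$-orthogonal basis of the diagonal matrices, $I=\sum r_i$, and $N=\bra{H_II}I=dk$. By \eqref{infty} and the fact that $\g_{r_i}(I)\ne0$, the polynomial $\g(\sum t_ir_i)$ has degree $k$ in each $t_i$. Its total degree is $dk$, so it equals $\prod t_i^k$. The coordinates $t_i$ of a diagonal matrix $A$ are the diagonal entries of $\alpha^{-1}A_0+\frac1d(\tr A)I$. By invariance, this gives the third case of the theorem.
\end{pf}

\begin{stmt}{Corollary 8.2}
On $S(d)$, the Hessian operator $\sigma_k$ has a rational dual if and only if $k\in\{1,2,d\}$. The $p$-fold sum operator $\prod_{i_1<\dots<i_p}(\lambda_{i_1}+\dots+\lambda_{i_p})$ has a rational dual if and only if $p\in\{1,d-1,d\}$.
\end{stmt}

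\begin{pf}{Proof}
These polynomials are square-free on the diagonal matrices. So they can appear in Theorem 8.1 only if their degree is $1$, $2$ or $d$. This leaves the listed values, and those do appear.
\end{pf}

\section{Linear Spaces of Symmetric Matrices}

Let $L\subset S(N)$ be a linear subspace containing a positive definite matrix, and let $\pi$ be the orthogonal projection onto $L$. Then $\g=\det|_L$ is a G\aa rding polynomial with zero edge, and
$$
\G=\{X\in L:X>0\},\qquad F(X)=\pi(X^{-1}),\qquad\G^*=\{\pi(S):S>0\}.
$$
The Gaussian model with concentration matrices in $L$ has log-likelihood function
$$
\ell_S(X)=\log|\det X|-\tr(SX),
$$
where $S$ is the sample covariance matrix. Its critical equation is $F(X)=\pi(S)$. The number of complex solutions for generic $S$ is the {\bf maximum likelihood degree} of $L$. It equals one exactly when $F$ is birational (cf.\ [AGKMS, Prop.\ 4.2]).

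\begin{stmt}{THEOREM 9.1}
The following are equivalent.

(a) $L$ has maximum likelihood degree one.

(b) For every $S>0$, the function $\ell_S$ has only one real critical point among the invertible matrices in $L$.

(c) For every nonzero $X\in L$ there is a nonzero $Y\in L$ with $Y\ge0$ and $\ker X\subset\ker Y$.

\noindent When they hold, the cone $\G^*$ of sufficient statistics is a G\aa rding cone.
\end{stmt}

\begin{pf}{Proof}
Everything is trivial if $\dim L=1$. Otherwise (a) and (b) are conditions (2) and (5) of Theorem 1.1, and the last assertion is part of (3). We check that (c) is (6).

Condition (c) is automatic for invertible $X$. For singular $X$, the localization $\g_X(Y)$ is a nonzero constant times the determinant of the quadratic form $Y$ restricted to $\ker X$. So $E_X$ consists of the $Y\in L$ for which this restriction is zero. When $Y\ge0$, that means $\ker X\subset\ker Y$.
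\end{pf}

For a connected simple graph $G$, the {\bf spanning tree polynomial} is $P_G(x)=\sum_{\mathcal T}\prod_{e\in\mathcal T}x_e$, summed over the spanning trees $\mathcal T$. Cox, Misra and Semnani [CMS] show that $P_G$ is homaloidal when $G$ is chordal, and is not when $G$ is a cycle of length at least four. They conjecture the following.

\begin{stmt}{Corollary 9.2}
$P_G$ is homaloidal if and only if $G$ is chordal.
\end{stmt}

\begin{pf}{Proof}
Let $L$ be the space of weighted Laplacians $\sum_{ij\in G}x_{ij}(v_i-v_j)^2$, viewed as quadratic forms on vertex functions $v$ modulo constants. By the matrix-tree theorem, $P_G$ is a multiple of $\det|_L$. In view of [CMS], it remains to show that (c) fails when $G$ has a chordless cycle $1,2,\dots,k$ with $k\ge4$.

Choose nonzero numbers $d_1,\dots,d_k$ with sum zero, at least two of them positive and at least two negative. Let $X$ have weight $1/d_i$ on the edge $(i,i+1)$, with indices modulo $k$, and weight zero on all other edges. In terms of the increments $\delta_i=v_{i+1}-v_i$, it is the form $\sum\delta_i^2/d_i$ on $\{\sum\delta_i=0\}$, which is indefinite.

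Suppose $Y\in L$ and $\ker X\subset\ker Y$. The indicator function of each vertex off the cycle lies in $\ker X$, so $Y$ has weight zero on every edge at such a vertex. Since the cycle has no chord, $Y$ is supported on its edges, with weights $y_1,\dots,y_k$. A function with increments $\delta_i=d_i$ also lies in $\ker X$, and it lies in $\ker Y$ only if $y_id_i$ is independent of $i$. So $Y$ is a multiple of $X$, and $Y\ge0$ forces $Y=0$.
\end{pf}

\begin{thebibliography}{AGKMS}

\bibitem[ABG]{ABG} M. F. Atiyah, R. Bott and L. G\aa rding, {\sl Lacunas for hyperbolic differential operators with constant coefficients I}, Acta Math. {\bf 124} (1970), 109--189.

\bibitem[ADMV]{ADMV} C. Am\'endola, R. A. Dinu, M. Micha\l ek and M. Vodi\v cka, {\sl On the maximum likelihood degree for Gaussian graphical models}, arXiv:2410.07007.

\bibitem[AGKMS]{AGKMS} C. Am\'endola, L. Gustafsson, K. Kohn, O. Marigliano and A. Seigal, {\sl Differential equations for Gaussian statistical models with rational maximum likelihood estimator}, arXiv:2304.12054.

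\bibitem[Be]{Be} I. N. Bernstein, {\sl The analytic continuation of generalized functions with respect to a parameter}, Funct. Anal. Appl. {\bf 6} (1972), 273--285.

\bibitem[CMS]{CMS} S. Cox, P. Misra and P. Semnani, {\sl Homaloidal polynomials and Gaussian models of maximum likelihood degree one}, arXiv:2402.06090.

\bibitem[Do]{Do} I. V. Dolgachev, {\sl Polar Cremona transformations}, Michigan Math. J. {\bf 48} (2000), 191--202.

\bibitem[EKP]{EKP} P. Etingof, D. Kazhdan and A. Polishchuk, {\sl When is the Fourier transform of an elementary function elementary?}, Selecta Math. (N.S.) {\bf 8} (2002), 27--66.

\bibitem[FK]{FK} J. Faraut and A. Kor\'anyi, {\sl Analysis on Symmetric Cones}, Oxford University Press, 1994.

\bibitem[G\aa r]{Gar} L. G\aa rding, {\sl An inequality for hyperbolic polynomials}, J. Math. Mech. {\bf 8} (1959), 957--965.

\bibitem[Gi]{Gi} S. G. Gindikin, {\sl Analysis in homogeneous domains}, Russian Math. Surveys {\bf 19} (1964), no. 4, 1--89.

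\bibitem[GIL]{GIL} J. Gouveia, M. Ito and B. F. Louren\c co, {\sl Minimal hyperbolic polynomials and ranks of homogeneous cones}, J. Convex Anal. {\bf 33} (2026), 227--242.

\bibitem[G\"ul]{Gul} O. G\"uler, {\sl Hyperbolic polynomials and interior point methods for convex programming}, Math. Oper. Res. {\bf 22} (1997), 350--377.

\bibitem[HL]{HL} F. R. Harvey and H. B. Lawson, Jr., {\sl Duality for G\aa rding operators and a new inequality of GM/AM type}, arXiv:2609.28773.

\bibitem[Is]{Is} H. Ishi, {\sl Explicit formula of Koszul--Vinberg characteristic functions for a wide class of regular convex cones}, Entropy {\bf 18} (2016), 383.

\bibitem[MSUZ]{MSUZ} M. Micha\l ek, B. Sturmfels, C. Uhler and P. Zwiernik, {\sl Exponential varieties}, Proc. London Math. Soc. {\bf 112} (2016), 27--56.

\bibitem[NS]{NS} W. Noll and J. J. Sch\"affer, {\sl Orders, gauge, and distance in faceless linear cones; with examples relevant to continuum mechanics and relativity}, Arch. Rational Mech. Anal. {\bf 66} (1977), 345--377.

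\bibitem[OS]{OS} T. Ohmoto and M. Shiota, {\sl $C^1$-triangulations of semialgebraic sets}, J. Topol. {\bf 10} (2017), 765--775.

\bibitem[Ph]{Ph} D. Pham, {\sl Determinant majorization for hyperbolic polynomials on Euclidean Jordan algebras}, arXiv:2606.16713.

\bibitem[Sp]{Sp} E. H. Spanier, {\sl Algebraic Topology}, McGraw-Hill, 1966.

\bibitem[SU]{SU} B. Sturmfels and C. Uhler, {\sl Multivariate Gaussians, semidefinite matrix completion, and convex algebraic geometry}, Ann. Inst. Statist. Math. {\bf 62} (2010), 603--638.

\bibitem[Wa]{Wa} C. Walsh, {\sl Gauge-reversing maps on cones, and Hilbert and Thompson isometries}, Geom. Topol. {\bf 22} (2018), 55--104.

\bibitem[We]{We} D. Wei, {\sl Riesz kernels of hyperbolic polynomials: positivity, admissible exponents and Jordan rigidity}, arXiv:2609.31592.

\end{thebibliography}

\end{document}
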